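# A short proof of the Hassett–Tschinkel ampleness criterion for fourfolds of K3^[2] type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassett and Tschinkel bounded the cone of curves of a projective fourfold of K3^[2] type in terms of the Beauville–Bogomolov form. We give a short proof of their theorem. It does not use the classification of symplectic contractions, finite generation, the global Torelli theorem, monodromy, or stability conditions. The main new step is an application of the Leibniz rule and Serre duality on $\mathbb P^2$.

## 1. Introduction

Let $F$ be a projective irreducible holomorphic symplectic fourfold, deformation equivalent to the Hilbert square of a K3 surface. Let $\sigma$ be its symplectic form and $g$ an ample class. Write $(\,,)$ for the Beauville–Bogomolov form on $\Lambda=H^2(F,\mathbb Z)$, and put $q(x)=(x,x)$. We regard curve classes as elements of the dual lattice $\Lambda^\vee\supset\Lambda$, so that $x\cdot C=(x,C)$. Divisor classes and curve classes then span the same real vector space $N$.

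Let $E^*$ be the set of classes $\rho/r$, where $\rho$ is an integral divisor class with
$$(\rho,g)>0,\qquad (\rho,\Lambda)=r\mathbb Z,\qquad (q(\rho),r)\in\{(-2,2),\ (-2,1),\ (-10,2)\}.$$
These classes have squares $-\frac12$, $-2$ and $-\frac52$. Let $\mathrm N_E(F,g)$ be the convex cone generated by $E^*$ and by the integral one-cycle classes $z$ with $q(z)\ge0$ and $(z,g)>0$. Let $\mathrm{NE}_1(F)$ be the convex cone generated by classes of curves. No closure is taken in either definition.

**Theorem** (Hassett–Tschinkel [HT09]).

(a) *A divisor class $M$ with $q(M)>0$, $(M,g)>0$ and $(M,R)>0$ for all $R\in E^*$ is ample.*

(b) $\mathrm{NE}_1(F)\subseteq \mathrm N_E(F,g)$.

### Previous proofs

I know of three approaches.

1. Hassett and Tschinkel reduce to extremal rays using finite generation [BCHM]. They then invoke the structure theory of symplectic contractions, above all the theorem of Wierzba and Wiśniewski [WW] that a small contraction collapses smooth Lagrangian planes. (See [CMSB] and [LL] for higher-dimensional versions.) Finally they deform $F$ together with a plane and solve three equations for its class.

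2. Bayer, Hassett and Tschinkel [BHT], and Mongardi [Mo], determine the Mori cone for K3^[n] type for all $n$. They use the wall-crossing theory of Bayer and Macrì [BM], together with deformation and monodromy arguments.

3. Amerik and Verbitsky [AV] give the simplest earlier argument I know, later extended by Vikulova [Vi]. They deform to the Hilbert square of a non-projective K3 surface, whose curves are easy to list. This reduction needs Verbitsky's global Torelli theorem, Markman's computation of the monodromy group, and their own theory of deformation invariance of extremal ("MBM") classes.

The last two approaches prove more than the Theorem. In all three, most of the work lies in deep quoted theorems on symplectic varieties.

### What is new

The proof below uses none of those theorems. It rests on the observation that the contracted plane need not be shown to be embedded. For any map $f:\mathbb P^2\to F$ that is an immersion outside a finite set, the class $\ell$ of a line satisfies
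$$\tfrac65\,q(\ell)=\deg f^*c_2(F)\ge-3.$$
This inequality is all that the Theorem requires of small contractions.

The immersion property comes from Lemma 2, which I have not found in the literature. For our purposes, this lemma replaces the main part of [WW]: the study of the singular locus of the exceptional surface, the base point freeness argument, and the exclusion of a non-normal del Pezzo surface.

The other steps adapt known ideas. Restricting $c_2(F)$ to a plane, and moving along a segment from $g$ to $M$, come from [HT09]. Recognizing $\mathbb P^2$ from rational curves of minimal degree goes back to Kawamata [Kaw]; see [WW, §2.3]. Cutting an exceptional divisor with a general surface is classical. We prove all of these steps.

## 2. Standard inputs

We use three facts about $F$. For the first two, see [Be] and [OG, §2].

**(A) The form.** We have $\Lambda=\Lambda_0\oplus\mathbb Z\delta$, an orthogonal sum with $\Lambda_0$ even unimodular and $q(\delta)=-2$. The form has signature $(1,\dim N-1)$ on $N$ and is positive on ample classes. Moreover $x^4=3q(x)^2$, and hence
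$$x\cdot y\cdot z^2=q(z)(x,y)+2(x,z)(y,z).$$

**(B) The second Chern class.** If $(e_i)$ and $(e_i^\vee)$ are dual bases of $\Lambda_{\mathbb Q}$, then $c_2(F)=\frac65\sum_i e_i\,e_i^\vee$ in $H^4(F,\mathbb Q)$.

**(C) Rational curves move** (Bogomolov, Ran [Ra]). The scheme $\operatorname{Hom}(\mathbb P^1,F)$ has dimension at least $5$ at every nonconstant map $\varphi$.

We recall the reason. By local Torelli [Be], $F$ is the central fibre of a family $\mathcal F$ over a disc such that the class of $\varphi$ is not a Hodge class on any other fibre. Deformations of $\varphi$ in $\mathcal F$ have dimension at least $\chi(\varphi^*T_{\mathcal F})=5$, and they all stay in $F$.

We also use two general theorems from the 1980s.

**(D) The cone and contraction theorems** [KM, 3.7, 1.24, 1.28]. Let $X$ be smooth and projective with $K_X=0$, and let $\Delta$ be an effective divisor. Every $\Delta$-negative extremal ray of $\overline{\mathrm{NE}}_1(X)$ is spanned by a rational curve. There is a morphism with connected fibres onto a normal projective variety that contracts exactly the curves in this ray. (Apply the theorem to the klt pair $(X,\varepsilon\Delta)$.)

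On a smooth projective surface other than $\mathbb P^2$, every $K$-negative extremal ray is spanned by a $(-1)$-curve or by a fibre of a $\mathbb P^1$-bundle.

**(E) Relative Nakano vanishing** (Esnault–Viehweg; see [Kal, Lemma 2.10] for this form). If $\beta:X\to Y$ is a projective morphism and $X$ is smooth, then $R^j\beta_*\Omega_X^i=0$ for $i+j>\dim X\times_YX$.

The one case of (E) that we need has a short proof, recalled in §6.

**Lemma 1.** *A primitive vector $R$ of $N\cap\Lambda^\vee$ with $(R,g)>0$ and $-\frac52\le q(R)<0$ lies in $E^*$.*

*Proof.* Primitivity means that $(R,\Lambda)=\mathbb Z$. Write $R=v+a\delta/2$ with $v\in\Lambda_0$ and $a\in\mathbb Z$. If $a$ is even, then $R\in\Lambda$ and $q(R)=-2$; take $\rho=R$. If $a$ is odd, then $q(R)\in-\frac12+2\mathbb Z$, so $q(R)$ is $-\frac12$ or $-\frac52$; take $\rho=2R$. ∎

## 3. A lemma on maps from the plane

**Lemma 2.** *Let $f:P=\mathbb P^2\to X$ be a finite morphism to a smooth projective variety, birational onto its image. Let $\mathcal G$ be the image of the pull-back map $\Omega^1_X\to f_*\Omega^1_P$. If $H^2(X,\mathcal G)=0$, then $f$ is an immersion outside a finite set.*

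*Proof.* Suppose that $df$ has rank at most one along an irreducible curve $B\subset P$. Choose a nonconstant rational function $u\in H^0(P,\mathcal O_P(B))$. The pull-back of any local $2$-form on $X$ vanishes along $B$. A local section $\alpha=f^*\eta$ of $\mathcal G$ has $d\alpha=f^*d\eta$, so $u\,d\alpha$ is regular. We obtain a map of sheaves of $\mathbb C$-vector spaces
$$\mathcal G\longrightarrow f_*\omega_P,\qquad \alpha\longmapsto u\,d\alpha .$$

Since $f$ is birational onto its image, the coherent sheaf $f_*\Omega^1_P/\mathcal G$ is supported on a proper closed subset of $f(P)$. It is therefore annihilated by the ideal of some effective divisor $H\subset X$ not containing $f(P)$. Put
$$\mathcal A=\Omega^1_P(-f^*H-2B),$$
so that $f_*\mathcal A\subset\mathcal G$. Each of the three terms in the Leibniz rule
$$du\wedge\alpha=d(u\alpha)-u\,d\alpha$$
defines a $\mathbb C$-linear map of sheaves $f_*\mathcal A\to f_*\omega_P$, and hence a map on $H^2$. As $f$ is finite, $f_*$ preserves the cohomology of coherent sheaves.

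The first term on the right factors through $f_*\Omega^1_P$, and $H^2(\mathbb P^2,\Omega^1)=0$. The second factors through $\mathcal G$, and $H^2(X,\mathcal G)=0$. Hence $du\wedge(\cdot):\mathcal A\to\omega_P$ induces zero on $H^2$.

But this map is $\mathcal O_P$-linear, and Serre duality says that
$$\operatorname{Hom}_{\mathcal O_P}(\mathcal A,\omega_P)\longrightarrow \operatorname{Hom}\bigl(H^2(P,\mathcal A),H^2(P,\omega_P)\bigr)$$
is bijective. So $du=0$, a contradiction. ∎

## 4. The bound on extremal rays

**Proposition 3.** *Suppose that an extremal ray of $\overline{\mathrm{NE}}_1(F)$ is negative on an effective divisor $\Delta$. Then its primitive generator $R\in\Lambda^\vee$ satisfies $q(R)\ge-\frac52$.*

*Proof.* Let $\beta:F\to Y$ be the contraction given by (D). All contracted curves lie in $\Delta$, so $\beta$ is birational. Let $Z$ be its exceptional locus, and let $L$ be the pull-back of a very ample divisor on $Y$. Then $L$ is nef and $L^4>0$, so $q(L)>0$.

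### Case 1: $Z$ contains a prime divisor $D$

We have $D\cdot L^3=0$, so $(D,L)=0$ by (A). By (A) again, the one-cycle $D\cdot L^2$ has class $q(L)D\ne0$.

Let $T$ be the intersection of two general members of $|L|$. By Bertini, $T$ is a smooth surface and $\Gamma=D|_T$ is a reduced curve. It has class $q(L)D$, and it is contracted because $L\cdot\Gamma=0$. Let $C$ be a component of $\Gamma$. Then $D=kR$ and $C=mR$ in $\Lambda^\vee$, for positive integers $k$ and $m$.

Since $K_T=2L|_T$ has degree zero on $C$, adjunction gives
$$km\,q(R)=D\cdot C=(\Gamma\cdot C)_T\ \ge\ (C^2)_T=2p_a(C)-2\ \ge\ -2 .$$
Hence $q(R)\ge-2$.

### Case 2: $\dim Z\le2$

**Step 1. There is a finite map $f:\mathbb P^2\to F$, birational onto a surface $S$, such that $\beta(S)$ is a point.**

Choose a rational curve $C$ in the ray with $d=g\cdot C$ minimal. By (C), its normalization map lies in an irreducible family $W\subset\operatorname{Hom}(\mathbb P^1,F)$ of dimension at least $5$. Every member of $W$ has class $[C]$. So it maps into $Z$, and it is birational onto its image by the minimality of $d$. The birational parametrizations of a single curve depend on only three parameters. Hence $W$ sweeps out a dense subset of an irreducible surface $S\subset Z$.

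Let $f:P\to S\subset F$ be the minimal resolution of the normalization of $S$. Shrink $W$ so that it is smooth. The rational map $W\times\mathbb P^1\dashrightarrow P$ is defined outside codimension two, so it becomes a morphism after shrinking $W$ again. It is dominant, so by generic smoothness $\psi^*T_P$ is globally generated for a general member $\psi:\mathbb P^1\to P$. With $C'=\psi(\mathbb P^1)$, this gives
$$5\le\dim W\le h^0(\psi^*T_P)=2-K_P\cdot C'.$$
Thus $K_P\cdot C'\le-3$, and $C'^2\ge1$ by adjunction.

The nef class $f^*L$ has degree zero on $C'$, so it is numerically trivial by the Hodge index theorem. Therefore $\beta(S)$ is a point. In particular, every rational curve in $S$ has $g$-degree at least $d$.

The class $h=f^*g/d$ is nef and $h\cdot C'=1$, so $(K_P+2h)\cdot C'<0$. Some extremal ray of $P$ is therefore negative on $K_P+2h$, and hence on $K_P$. Suppose that $P\not\cong\mathbb P^2$. By (D), this ray is spanned by a rational curve $\Gamma$ with $-2\le K_P\cdot\Gamma<0$. The resolution is minimal, so $f$ does not contract $\Gamma$. Then $h\cdot\Gamma\ge1$, and so $(K_P+2h)\cdot\Gamma\ge0$, a contradiction.

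Thus $P\cong\mathbb P^2$. The map $f$ is finite, as is every nonconstant morphism from $\mathbb P^2$.

**Step 2. The map $f$ is an immersion outside a finite set.**

The set $F\times_YF$ lies in the union of the diagonal and $Z\times Z$, so it has dimension $4$. Wedge product with $\sigma$ is an isomorphism $\Omega^1_F\cong\Omega^3_F$. Hence (E) gives
$$R^2\beta_*\Omega^1_F\cong R^2\beta_*\Omega^3_F=0 .$$
The fibres of $\beta$ have dimension at most two, so $R^2\beta_*$ is right exact on coherent sheaves. The sheaf $\mathcal G$ of Lemma 2 is a quotient of $\Omega^1_F$, so $R^2\beta_*\mathcal G=0$. Since $\mathcal G$ is supported in one fibre, this says that $H^2(F,\mathcal G)=0$. Now apply Lemma 2.

**Step 3. The inequality.**

We have $f^*\sigma=0$, since $\mathbb P^2$ has no nonzero holomorphic $2$-form. Identifying $T_F$ with $\Omega^1_F$ by $\sigma$, the differential of $f$ and its transpose therefore form a complex
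$$0\to T_P\to f^*T_F\to\Omega^1_P\to0 .$$
By Step 2, it is exact outside a finite set. The kernel of $f^*T_F\to\Omega_P^1$ is reflexive and agrees with $T_P$ outside that set, so it equals $T_P$. The cokernel has some finite length $\lambda\ge0$. Since $\operatorname{ch}_2(T_P)=\operatorname{ch}_2(\Omega^1_P)=\frac32$ and $c_1(F)=0$, we get
$$\deg f^*c_2(F)=-\operatorname{ch}_2(f^*T_F)=\lambda-3 .$$

Let $\ell\in\Lambda^\vee$ be the push-forward of the class of a line. For $x\in\Lambda_{\mathbb Q}$, the class $f^*x$ is $(x,\ell)$ times the hyperplane class. So (B) gives
$$\lambda-3=\frac65\sum_i(e_i,\ell)(e_i^\vee,\ell)=\frac65\,q(\ell). \tag{1}$$
Thus $q(\ell)\ge-\frac52$. Since $\ell$ is a positive integer multiple of $R$, also $q(R)\ge-\frac52$. ∎

## 5. Proof of the Theorem

Let $\mathcal C=\{x\in N: q(x)\ge0,\ (x,g)\ge0\}$. By (A), this is a self-dual closed convex cone. Let $\mathcal K$ be the convex cone generated by $\mathcal C$ and $E^*$.

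The form is negative definite on $g^\perp\subset N$, so only finitely many $R\in E^*$ have degree below any given bound. Hence the points $R/(R,g)$ form a bounded set that accumulates only in $\mathcal C$. Together with the degree-one slice of $\mathcal C$, they form a compact set. So $\mathcal K$ is the cone over a compact convex set, and in particular it is closed.

**Proof of (a).** We first show that a rational class $M$ that is positive on $\mathcal K\setminus\{0\}$ is nef. Suppose it is not. For $0\le t\le1$, the class $M_t=(1-t)g+tM$ is positive on $\mathcal K\setminus\{0\}$, so $q(M_t)>0$. Let $\tau<1$ be the largest $t$ for which $M_t$ is nef. Then $M_\tau^4=3q(M_\tau)^2>0$, so $M_\tau$ is big.

Bigness is an open condition. So for rational $t$ slightly larger than $\tau$, a positive multiple of $M_t$ is an effective divisor $\Delta$ that is not nef. It is negative on some extremal ray of $\overline{\mathrm{NE}}_1(F)$. By Proposition 3 and Lemma 1, the primitive generator of this ray lies in $\mathcal C\cup E^*$. This contradicts the positivity of $M_t$ on $\mathcal K\setminus\{0\}$.

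The classes $M$ just considered are dense in the dual cone of $\mathcal K$. By duality,
$$\overline{\mathrm{NE}}_1(F)\subseteq\mathcal K. \tag{2}$$
A class as in (a) is positive on $\mathcal K\setminus\{0\}$, so it is ample by Kleiman's criterion.

**Proof of (b).** Let $z$ be the class of a curve. By (2), we can write
$$z=p+\sum_{i=1}^k a_iR_i,\qquad p\in\mathcal C,\quad R_i\in E^*,\quad a_i>0 .$$
It remains to replace $p$ by a multiple of a rational point of $\mathcal C$. The subspace
$$V=\langle p,R_1,\dots,R_k\rangle=\langle z,R_1,\dots,R_k\rangle$$
is rational. We claim that rational points are dense in $\mathcal C\cap V$. If $V$ meets the interior of $\mathcal C$, this follows from convexity. Otherwise $q|_V$ is negative semidefinite, and $\mathcal C\cap V$ is either zero or a half-line spanning the radical of $q|_V$, which is rational.

So there is a rational point $p'=(1+\varepsilon_0)p+\sum\varepsilon_iR_i$ of $\mathcal C$ with all $|\varepsilon_i|$ as small as we like. Then $z$ is a combination of $p',R_1,\dots,R_k$ with positive coefficients. Hence $z\in\mathrm N_E(F,g)$. ∎

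## 6. Two remarks

Neither remark is needed for the proof above.

**The two types of ray.** In Proposition 3 we have $(R,L)=0$ and $q(L)>0$, so $q(R)<0$. In Case 2, equation (1) and $q(\ell)\in\frac12\mathbb Z$ then force $\lambda=0$. So $f$ is an immersion everywhere, $\ell=R$, and $q(R)=-\frac52$. We recover the numerical classification of [HT09]: divisorial rays have square $-\frac12$ or $-2$, and small rays have square $-\frac52$.

**The vanishing used in Step 2.** Here is the standard proof that $R^2\beta_*\Omega^3_F=0$ when $\dim Z\le2$. It involves no symplectic geometry.

Let $A$ be a general, sufficiently ample divisor on $Y$, and let $H=\beta^*A$, which is smooth. The affine fourfold $Y\setminus A$ has $H^5=0$. The map $\beta$ is an isomorphism away from $Z$, and $Z$ and $\beta(Z)$ have real dimensions at most $4$ and $2$. Hence $H^5(F\setminus H,\mathbb C)=0$. By degeneration of the logarithmic Hodge spectral sequence, $H^2(F,\Omega^3_F(\log H))=0$.

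Kawamata–Viehweg vanishing on $H$ and the exact sequence
$$0\to\Omega_F^3(\log H)\to\Omega_F^3(H)\to\omega_H(H)\to0$$
now give $H^2(F,\Omega^3_F(H))=0$. For $A$ sufficiently ample, this group is the space of sections of the globally generated sheaf $(R^2\beta_*\Omega_F^3)(A)$. That sheaf is therefore zero.

## References

[AV] E. Amerik, M. Verbitsky, *MBM classes and contraction loci on low-dimensional hyperkähler manifolds of K3^[n] type*, Algebr. Geom. 9 (2022), 252–265.

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

[Be] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983), 755–782.

[BHT] A. Bayer, B. Hassett, Y. Tschinkel, *Mori cones of holomorphic symplectic varieties of K3 type*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 941–950.

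[BM] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations*, Invent. Math. 198 (2014), 505–590.

[CMSB] K. Cho, Y. Miyaoka, N. Shepherd-Barron, *Characterizations of projective space and applications to complex symplectic manifolds*, Adv. Stud. Pure Math. 35 (2002), 1–88.

[HT09] B. Hassett, Y. Tschinkel, *Moving and ample cones of holomorphic symplectic fourfolds*, Geom. Funct. Anal. 19 (2009), 1065–1080; arXiv:0710.0390.

[Kal] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006), 135–156.

[Kaw] Y. Kawamata, *Small contractions of four dimensional algebraic manifolds*, Math. Ann. 284 (1989), 595–600.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

[LL] D. Li, Y. Li, *Isolated symplectic singularities admitting symplectic resolutions*, arXiv:2611.04630.

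[Mo] G. Mongardi, *A note on the Kähler and Mori cones of hyperkähler manifolds*, Asian J. Math. 19 (2015), 583–591.

[OG] K. O'Grady, *Irreducible symplectic 4-folds numerically equivalent to (K3)^[2]*, Commun. Contemp. Math. 10 (2008), 553–608.

[Ra] Z. Ran, *Hodge theory and deformations of maps*, Compositio Math. 97 (1995), 309–328.

[Vi] A. Vikulova, *An elementary description of nef cone for irreducible holomorphic symplectic manifolds*, arXiv:2401.08456.

[WW] J. Wierzba, J. Wiśniewski, *Small contractions of symplectic 4-folds*, Duke Math. J. 120 (2003), 65–95. Section numbers refer to arXiv:math/0201028.
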